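\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rv}{\mathcal{R}}
\newcommand{\ee}{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Transition Tori in the Planar Restricted Elliptic Three Body Problem\\ for Small Masses and Large Eccentricities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the planar restricted elliptic three body problem near either of the two collinear libration points adjacent to the smaller primary. For every sufficiently small mass $\mu$ we construct transition chains of KAM tori whose extent, in Hill's coordinates, does not depend on $\mu$. The eccentricity $e$ need not be small. Apart from a discrete set, we cover every $e>0$ for which the libration point of Hill's problem is a centre-saddle. This includes all but finitely many $e\le 3/5$, and intervals arbitrarily close to $1$. For small $e$ the result is uniform in both parameters and gives a drift in energy which does not depend on $e$. No hypothesis is left to numerical verification.
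\end{abstract}

\section{Introduction}

The planar restricted elliptic three body problem describes a massless comet attracted by a Sun of mass $1-\mu$ and a planet of mass $\mu$, which move on ellipses of eccentricity $e$. Let $L$ be one of the two collinear libration points adjacent to the planet. For $e=0$ the Jacobi energy is conserved and $L$ is surrounded by Lyapunov orbits. For $e>0$ many of these become invariant tori, and one expects orbits to drift from torus to torus by Arnold's mechanism \cite{A}.

Llibre, Mart\'inez and Sim\'o \cite{LMS} found masses $\mu_k\to0$ for which the point between the primaries has a homoclinic orbit. For these masses Capi\'nski and Zgliczy\'nski \cite{CZ} obtained transition chains, assuming that a Melnikov integral has a simple zero, which they checked numerically. They need $e\mu_k^{-2/3}$ to be small. In Hill's coordinates their tori have radii $O(\mu_k^{1/3})$, and their chains have extent of order $(e\mu_k^{-1/3})^{1/2}$.

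A drift independent of $e$ was later obtained for particular masses. Capi\'nski, Gidea and de la Llave \cite{CGL} combined the mechanism of \cite{GLS} with numerical computations. Computer assisted proofs are due to Capi\'nski and Gidea \cite{CG}, for the Neptune--Triton mass and $e\le1.6\cdot10^{-5}$, and to Capi\'nski and Wodka \cite{CW}. Diffusion in other parts of the phase space is studied in \cite{DKRS,GPS} (near infinity) and \cite{FGKR,GKMR} (at resonances). All of these results are perturbative in $e$. See also \cite{LS} for homoclinic orbits of the circular problem with small $\mu$, and \cite{H} for horseshoes at arbitrary eccentricity.

We measure a torus by its \emph{radius} $\varrho$. By definition, $\pi\varrho^2(\mu/3)^{2/3}$ is the symplectic area which it encloses in a section of the centre manifold of $L$. A \emph{transition chain} is a finite sequence of tori in which, for any two neighbours, the unstable manifold of each intersects the stable manifold of the other transversally. Our first result concerns small eccentricities (Theorem~\ref{th:main} gives the full statement).

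\begin{theorem}\label{th:1}
There is $R>0$ such that for every $R_1\in(0,R)$ there are $\mu^*,e^*>0$ with the following property. For all $0<\mu<\mu^*$ and all $0<e<e^*$, a transition chain joins a torus of radius less than $R_1$ to a torus of radius greater than $R$.
\end{theorem}

No relation between $e$ and $\mu$ is imposed. Along the chain the energy changes by an amount of order one in Hill's units, that is, of order $\mu^{2/3}$.

The second result is not perturbative in $e$. Let $\E$ be the set of $e\in[0,1)$ for which the libration point of the elliptic Hill problem has a pair of nonreal multipliers.

\begin{theorem}\label{th:2}
There is a set $\mathcal N$ without accumulation points in $[0,1)$ such that for every positive $e\in\E\setminus\mathcal N$ there is $R>0$ with the following property. For every $R_1\in(0,R)$ and all sufficiently small $\mu>0$, a transition chain joins a torus of radius less than $R_1$ to a torus of radius greater than $R$. The set $\E\setminus\mathcal N$ contains all but finitely many $e\le3/5$, and it contains intervals arbitrarily close to $1$.
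\end{theorem}

This range of eccentricities is optimal up to a discrete set. Indeed, for $e\notin\E$, isolated values excepted, $L$ is hyperbolic and there are no small tori.

As in \cite{LMS}, we match Hill's problem with a Keplerian passage around the Sun, and we regard Hill's problem as a scattering problem in the manner of \cite{HP}. The main step is to prove, for every $e<1$, that some orbit of Hill's problem leaves $L$ and escapes with symmetric orbital elements. We obtain the required nondegeneracy by analytic continuation to two limits, a parabolic planet and very distant encounters. For small $e$ we use two kinds of homoclinic excursion and show that their Melnikov functions cannot both vanish. Large gaps are avoided by averaging, as in \cite{DLS,FGKR}. The twist at $e=0$ is taken from \cite{CZ}.

Section~\ref{s:pre} introduces the coordinates. Section~\ref{s:kam} treats the local dynamics and the tori, and Section~\ref{s:esc} the escaping orbit. Sections~\ref{s:mel} and~\ref{s:large} establish transversality for small and for large eccentricities. The theorems are proved in Section~\ref{s:main}, and the set $\E$ is studied in the Appendix.

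\section{Preliminaries}\label{s:pre}

\subsection{The Elliptic Problem in Clairaut's Variables}

We place the Sun at the origin and write
\[
\rho=1+e\cos f,\qquad \kappa=\frac{e\sin f}{\rho},\qquad S=\rho\sqrt{1+\kappa^2},\qquad D=\tan\frac f2 .
\]
Then $S^2=2\rho-(1-e^2)\le2\rho$, $|\kappa|\le|D|$ and $\kappa'=1-\rho^{-1}+\kappa^2$. In suitable units the planet $P$ has true anomaly $f$ and distance $1/\rho$ at the time $t_P(f)=\int_0^f\rho^{-2}$. Its period is $T=t_P(2\pi)$. The comet satisfies
\[
\ddot Q=-\frac{Q}{|Q|^3}+\mu\mathbf F,\qquad \mathbf F=\frac{Q}{|Q|^3}-\frac{P}{|P|^3}-\frac{Q-P}{|Q-P|^3}.
\]
From now on the independent variable $f$ is the polar angle of the \emph{comet}. Let $G$ be its angular momentum and $U=1/|Q|$. Put $\eps=\pm(\mu/3)^{1/3}$, with the minus sign if $L$ lies between the primaries, and define the state $\x=(W,W',c,\tau)$ by
\[
U=\rho-\eps W,\qquad G^{-2}=1-2\eps c,\qquad t=t_P(f)+\eps\tau .
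\]
If $F_1,F_2$ are the radial and transverse components of $\mathbf F$, then
\begin{equation}\label{exact}
W''+W=2c+\frac{\mu(F_1+F_2U'/U)}{\eps G^2U^2},\quad c'=\frac{\mu F_2}{\eps G^4U^3},\quad \tau'=\frac1\eps\Big(\frac1{GU^2}-\frac1{\rho^2}\Big).
\end{equation}
The variable $\tau$ is defined modulo $T/|\eps|$. The system depends on $(e,f)$ only through $E=e\,\ee^{if}$, and does so analytically. It is reversible under $f\mapsto-f$, $\Rv(W,W',c,\tau)=(W,-W',c,-\tau)$. We work on the section $f=0$ mod $2\pi$, where tori appear as closed curves.

The \emph{elements} $I=(c,\alpha,\beta)$ are defined by
\[
W=2c+\alpha\cos f+\beta\sin f,\qquad W'=-\alpha\sin f+\beta\cos f .
\]
They are constant in Keplerian motion. We write $z=\alpha+i\beta$ and $\bar I=(c,\alpha,-\beta)$, so that $\Rv(I,\tau)=(\bar I,-\tau)$ on the section.

\subsection{The Elliptic Hill Problem}

At $\eps=0$ the system (\ref{exact}) becomes
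\begin{equation}\label{hill}
W''+W=2c-3n,\qquad c'=\frac{3v}{\rho r^3},\qquad \rho^3\tau'=2W-\rho c,
\end{equation}
where
\[
X=W/\rho,\quad v=\rho^2\tau,\quad x=X-\kappa v,\quad r^2=x^2+v^2,\quad n=X/r^3 .
\]
Here $(x,-v)$ is the position in the usual pulsating Hill coordinates. The point $L$ is $W=\rho$, $c=2$, $\tau=0$. We have $v'=2x-c$, $\rho(x''+2v')=3(x-x/r^3)$, and
\begin{equation}\label{elem}
\alpha'=3n\sin f-2c'\cos f,\qquad \beta'=-3n\cos f-2c'\sin f .
\end{equation}
The point $(x,v)$ lies on the line $x+\kappa v=X$. Hence, for some real $y$,
\begin{equation}\label{line}
r^2=\frac{W^2}{S^2}(1+y^2),\quad v=\frac{W}{S^2}(e\sin f+\rho y),\qquad\text{so}\qquad |n|\le\frac{S^3}{\rho W^2},\quad \rho|c'|\le\frac{3S^2}{W^2}.
\end{equation}
In particular $|I'|\le C/W^2$ with an absolute constant $C$.

The Kepler energy of the comet exceeds that of the planet by $\eps h+O(\eps^2)$, where $h=(1+e^2)c-e\alpha$. For frozen elements the mean of $\tau'$ is $b(I)=3(1-e^2)^{-5/2}h$. The symplectic form on $\{f=\mathrm{const}\}$, divided by $\eps^2$, tends to $\omega=\rho^{-2}d(W'-\rho'c)\wedge dW-dh\wedge d\tau$. Therefore
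\begin{equation}\label{vol}
dh\wedge\omega=dc\wedge d\beta\wedge d\alpha .
\end{equation}
For $e=0$ the rescaled Jacobi integral tends to $J(I)-3/r$, where $J=\frac12|z|^2-\frac32c^2$. Its value at $L$ is $-9/2$.

\subsection{The Passage around the Sun}

A solution of (\ref{hill}) \emph{escapes} if $I(f)$ has a limit $I^+$ as $f\to+\infty$ and $b(I^+)>0$. It \emph{scatters} if the same holds also as $f\to-\infty$, with a limit $I^-$.

\begin{lemma}\label{l:pass}
Suppose that the solution with data $(\x_0,e_0)$ at $f=0$ escapes, and let $b_0=b(I^+)$. Then nearby solutions escape, and $I^+$ is analytic in $(\x,e)$ and is a submersion in $\x$. If $\eps\to0$ and $f\to\infty$ with $|\eps|b_0f\le3T/4$, the solutions of (\ref{exact}) satisfy
\[
(I(f),\tau(f)/f)\to(I^+,b(I^+))
\]
near $(\x_0,e_0)$, with all derivatives in $(\x,e)$. If the terms with $r^{-3}$ in (\ref{hill}) are multiplied by a parameter $\varkappa$, then $I^+$ is analytic in $\varkappa$ as well.
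\end{lemma}

\begin{proof}
Let $I_0^+$ be the limit for the given solution. Fix a small $\delta$ and then a large $f_1$. Consider complex data at $f_1$, and complex $e$, within $\delta/4$ of the given ones. As long as $|I-I_0^+|\le\delta$, we have $|\tau-b_0f|\le C\delta f$ for small $\eps$. Thus $\eps\tau$ stays $O(\delta)$-close to the segment $[-3T/4,3T/4]$.

On this segment the analytic function $s\mapsto(P(t_P(f)+s)-P(t_P(f)))/s$ does not vanish, and it is periodic in $f$. Hence $|\eps|^3|Q-P|^{-3}$ extends holomorphically and is $O(f^{-3})$. This gives $|I'|\le C(f^{-2}+\eps^2)\le C'f^{-2}$, so the bound on $I$ persists.

Convergence follows from this estimate and from continuous dependence on bounded intervals. Cauchy's estimates give convergence of the derivatives. They also show that $I^+-I(f_1)$ is $O(1/f_1)$ in $C^1$ as a function of the data at $f_1$, so $I^+$ is a submersion. The parameter $\varkappa$ is treated like $e$.
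\end{proof}

In particular (\ref{vol}) holds with $I^+$ in place of $I$.

\section{Normal Hyperbolicity, Twist and the Invariant Tori}\label{s:kam}

\subsection{The Unstable Direction}

We put
\[
u=x-1,\quad Z=X-1,\quad w=W-\rho,\quad a=c-2,\quad \sigma=2Z-a,\quad g=3+2a-3n .
\]
Then (\ref{hill}) gives $\rho^2\tau'=\sigma$, $\beta=w'\cos f+(w-3-2a)\sin f$, and
\begin{equation}\label{dev}
w''+w=g,\qquad(\rho^2Z')'=\rho(g-Z),\qquad(\rho^2a')'=\frac{3\rho}{r^3}\Big(\sigma-3\kappa v-\frac{3vr'}{r}\Big).
\end{equation}

\begin{lemma}\label{l:cone}
For $0\le e<1$ the point $L$ of (\ref{hill}) has a simple multiplier $m_u>1$ which exceeds the others in modulus. The branch $u>0$ of its strong unstable curve consists of solutions $\x_{\lambda,e}$, $\lambda>0$, analytic in $(\lambda,e)$, with $\x_{\lambda,e}(f+2\pi)=\x_{m_u\lambda,e}(f)$. Until $u$ exceeds $1/12$, they satisfy
\[
u'>0,\qquad 0<a'<\tfrac32Z' .
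\]
There are $u_*,C>0$, independent of $e$ and $f$, such that the local branch is a graph over $0\le u\le u_*$ on which $u\le Ca$.
\end{lemma}

\begin{proof}
We use McGehee's time $ds=df/\sqrt\rho$ and set $\nu=\kappa\sqrt\rho$, $p=\dot u$, $q=v/\sqrt\rho$. Then
\[
\dot p=-\tfrac\nu2p+3(x-x/r^3)-2\rho(2u-a),\qquad \dot q=\tfrac\nu2q+2u-a,\qquad \dot a=3q/r^3 .
\]
The pair $(\sqrt\rho,\nu)$ follows a smooth flow on the compact half disc $\rho+\nu^2\le2$, with $\dot\nu=\frac12\nu^2+\rho-1$. We claim that the conditions
\begin{equation}\label{cone}
u>0,\qquad p>\max(\tfrac12,\nu)\,u,\qquad \mathcal Q:=4au-a^2-3q^2/r^3>0
\end{equation}
persist while $u\le1/12$. They imply $a>0$ and $|2u-a|\le2u$, and by continuity $r^3<4/3$ and $|q|\le4u/3$. Hence $r\dot r=xp+\rho q(2u-a)>0$, and
\[
\dot{\mathcal Q}=4ap-3\nu q^2/r^3+9q^2\dot r/r^4\ge4a\big(p-\max(\nu,0)u\big)\ge0 .
\]
Since $3(x-x^{-2})\ge8.32u$, the ratio $k=p/u$ satisfies $\dot k\ge8.32-4\rho-\frac\nu2k-k^2$. At $k=\frac12$ this gives $\dot k\ge0.07+4\nu^2-\nu/4>0$. At $k=\nu\ge\frac12$ it gives $\dot k-\dot\nu\ge3\nu^2-0.68>0$. The claim follows.

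With $r=1$, the conditions (\ref{cone}) define a convex cone. The same computation shows that the linearized flow sends the nonzero vectors of its closure into its interior; note that $a$ cannot vanish on an interval. The base being compact, there is a dominating expanded line bundle inside the cone. The strong unstable manifold theorem \cite{HPS} gives the uniform graphs, and Poincar\'e's linearizing parameter gives $\lambda$.

Let $\mathcal G=\rho^2(\frac32Z'-a')$. By (\ref{dev}),
\[
\mathcal G'/\rho=\tfrac32(1+r^{-3})(2a-\kappa v)+\big[\tfrac92-\tfrac32u-(\tfrac92+\tfrac{21}2u)r^{-3}\big]+9vr'/r^4 .
\]
The bracket is at least $\frac32u$, because $r\ge1+u$. Also $(\kappa v)^2\le2q^2<4au$. So, while $v\ge0$,
\[
\mathcal G'/\rho\ge\tfrac32(1+r^{-3})(2a+\tfrac12u-\kappa v)>0 .
\]
For the linearized solution the term with $r'$ is absent and the sign of $v$ is not needed. Integrating from $-\infty$ we get $\mathcal G>0$, then $\sigma>0$, then $v>0$. Hence these inequalities hold for $\x_{\lambda,e}$ near $f=-\infty$, and they persist.
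\end{proof}

The multipliers of $L$ are $m_u^{\pm1}$ and $m_c^{\pm1}$, and $m_c+m_c^{-1}$ is analytic in $e$. Thus $\E=\{e:|m_c+m_c^{-1}|<2\}$. At $e=0$ we have $m_c=\exp(2\pi i\Omega_0)$, where $\Omega_0=(2\sqrt7-1)^{1/2}$ is irrational.

\subsection{The Tori}

Let $e_0\in\E$ and let $(\eps,e)$ be close to $(0,e_0)$. Then $L$ has a two dimensional, $\Rv$-invariant local centre manifold $\Lambda$, and $W^u(\Lambda)$ is fibred over $\Lambda$ by unstable curves. These objects have any prescribed finite smoothness, jointly in the parameters \cite{HPS}. Over an invariant disc of $\Lambda$, the restriction of $\omega$ to $W^u(\Lambda)$ is the pull-back of $\omega|_\Lambda$ along the fibres \cite{DLS2}.

We use the small twist theorem of Moser \cite{Mo}. It concerns maps
\[
(y,\varphi)\mapsto(y+\delta g_1,\ \varphi+\varphi_0+\delta(y+g_2)),\qquad 0\le y\le1,\quad0<|\delta|\le1,
\]
with the intersection property. If $g_1,g_2$ are small in a fixed $C^\ell$ norm, with a threshold independent of $\delta$ and $\varphi_0$, then there is an invariant $C^2$ graph of slope less than one on which the map is conjugate to an irrational rotation. All our tori are curves of this kind.

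\begin{lemma}\label{l:tori}
(a) Let $N\ge3$. For $e_0\in\E$ outside a set without accumulation points in $[0,1)$, there is a symplectic coordinate $\zeta\in\mathbb C$ on $\Lambda$, depending smoothly on the parameters, such that every small circle $|\zeta|=\varrho$ is within $\varrho^N$ of a torus, in the $C^1$ sense.

(b) Let $e_0=0$. On every sufficiently small annulus around $L$ in $\Lambda$ there is, for small $(\eps,e)$, a function $F$ with the following properties. It is smooth in the state, $E$ and $\eps$. It equals the rescaled Jacobi integral at $e=0$, and $F'=O(e^2)$ along solutions. Each of its level curves is within $O(e^2)$ of a torus, in the $C^1$ sense.

In both cases the tori are $\Rv$-invariant.
\end{lemma}

\begin{proof}
(a) Each resonance $m_c^k=1$ occurs on a discrete set of $e$. The first Birkhoff coefficient on $\Lambda$ is algebraic in the $3$-jet of the Poincar\'e map at $L$, and its square is meromorphic in $e\in[0,1)$. It is nonzero at $e=0$, since the twist coefficient of Hill's problem is $\frac{\sqrt[3]9}{224}(102\sqrt7-57)$ \cite[Section~4]{CZ}. So it vanishes only on a discrete set. Take the Birkhoff normal form with remainder $O(|\zeta|^{M})$, $M>2N+1+\ell$, and apply the twist theorem with $|\zeta|=\varrho+\varrho^Ny$.

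(b) Treat $E$ as a variable with $E'=iE$, and choose Darboux coordinates on $\Lambda$ which are smooth in $(E,\eps)$. The Hamiltonian of the flow on $\Lambda$ is then smooth in $E$. Its Taylor coefficient at $e^j$ is therefore a trigonometric polynomial of degree at most $j$ in $f$. Four steps of averaging involve only the divisors $k\Omega+l$ with $|l|\le4$, and these stay away from zero for $\Omega$ near $\Omega_0$. We obtain an integrable twist map up to $O(e^5)$. Let $F$ be the unperturbed Jacobi integral, written as a function of the action and evaluated at the averaged action. The twist theorem applies in strips of width $e^2$.

Finally, $\Rv$ fixes a curve in $\Lambda$ through $L$, which meets every torus $l$. The minimal sets $l$ and $\Rv l$ intersect, so they coincide.
\end{proof}

Consequently $W^s(l)=\Rv W^u(l)$. If $W^u(l)$ intersects $W^s(l')$ transversally, then $W^u(l')$ intersects $W^s(l)$ transversally. We then say that $l$ and $l'$ are \emph{connected}.

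\subsection{A Criterion for Transversal Intersection}\label{ss:crit}

Let $\eps=0$, and suppose that $I^+$ restricted to $W^u(\Lambda)$ is a local diffeomorphism at an escaping point. Its inverse, followed by the projection to $\Lambda$ along the fibres, will be called a \emph{branch}.

Take branches $\zeta_1$ near $I_*$ and $\zeta_2$ near $\bar I_*$. For $\eps\neq0$ let $N_\eps$ be the integer nearest to $T(e_0)/(4\pi|\eps|b(I_*))$, and define perturbed branches by using $I(2\pi N_\eps)$ instead of $I^+$. At $f=2\pi N_\eps$ the two pieces of $W^u(\Lambda)$ are graphs $\tau=\tau_i(I)$. The first graph meets the $\Rv$-image of the second over the surface
\[
\Sigma=\{I:\ \tau_1(I)+\tau_2(\bar I)=T/|\eps|\}.
\]
By Lemma~\ref{l:pass}, as $\eps\to0$ the branches and $\Sigma$ converge in $C^2$, jointly with $e$. At $e=e_0$ the limit of $\Sigma$ is the plane $b=b(I_*)$. The tori $l,l'$ are connected whenever the equations
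\begin{equation}\label{crit}
\zeta_1(I)\in l,\qquad\zeta_2(\bar I)\in l'
\end{equation}
have a nondegenerate solution on $\Sigma$.

We may also insert a scattering solution $\x$ between two passages around the Sun, provided $db(I^-)$ and $db(I^+)$ are independent at $\x$. Then $\Sigma$ is a surface of states $\x$, defined by two equations as above. It tends to a level set of $(b(I^-),b(I^+))$, and (\ref{crit}) is replaced by $\zeta_1(I^-)\in l$, $\zeta_2(\bar I^+)\in l'$, with $I^\pm$ evaluated halfway through the passages.

\section{A Symmetric Escape for Every Eccentricity}\label{s:esc}

In this section $\eps=0$ and we study the solutions $\x_{\lambda,e}$. A pair $(\lambda,e)$ is \emph{admissible} if $u\le1/12$ for $f\le-\pi$ and $(1+e)Z\le5/2$ on $[-\pi,0]$. We write $w_0=w(0)$, so $w_0\le5/2$. We shall also use the condition
\begin{equation}\tag{H}
\beta\ge-0.78 .
\end{equation}
Lower bounds for $w$ come from $w''+w=g$ by variation of constants on intervals of length at most $\pi$, where the kernel is nonnegative.

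\begin{lemma}\label{l:pos}
For an admissible pair with $\lambda>0$ we have $0<a'<\frac32Z'$ for $f\le0$. If (H) holds on $[0,f_1]$ with $f_1\le\pi/2$, then $\sigma$, $\tau$ and $a$ are positive up to $f_1$.
\end{lemma}

\begin{proof}
Let $f_2=2\arctan\frac13<0.65$. Put $\theta=3/2$ for $f\le0$ and $\theta=3/(3-(1+D^2)^3)$ on $[0,f_2]$. With $\kappa_+=\max(\kappa,0)\le\frac13$ we have on $[-\pi,f_2]$
\[
\tfrac32(1+\tfrac32\kappa_+^2)\le\theta<1.85,\qquad\theta'/\theta+3\kappa\ge3\theta\kappa .
\]
We first show that $a'<\theta Z'$ persists on $[-\pi,0]$, and on $[0,f_2]$ as long as $Z\le2$. While it holds, $Z$ and $\tau$ increase and $0.15Z\le\sigma\le2Z$. At a first point of equality, (\ref{dev}) gives
\begin{equation}\label{first}
\frac{r^3}{3\rho}\big(\rho^2(\theta Z'-a')\big)'\ge\theta\big[r^3(1-Z/3)-X+3\kappa v\big]-\sigma+3vr'/r .
\end{equation}
Differentiating $r^2$, we find
\[
-rr'=\sigma(\kappa x-v)+xv(1-\rho^{-1}-\kappa^2-Z'/v)+2\kappa v^2 .
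\]
The middle term is at most $|x|v/2$. This is clear if $x\ge0$. If $x<0$, then $f>0$ and $v>3$, so $Z'/v=3/(\theta\rho r^3)\le2/27$. Using $r\ge X/\sqrt{1+\kappa^2}$, we obtain
\[
\sigma-\frac{3vr'}r\le2Z(1+\tfrac34\kappa_+^2)+\frac{3v^2}{2r}\sqrt{1+16\kappa_+^2}\le\theta\Big[\frac43Z+\frac{3(1+\kappa^2)v^2}{2X}\Big].
\]
Put $\Xi=X-3\kappa v+3(1+\kappa^2)v^2/(2X)$. By convexity, $r^3\ge X^3+\frac32X(r^2-X^2)=X^2\Xi$. So the right side of (\ref{first}) is at least
\[
\tfrac13\theta Z\big[(5+Z-Z^2)\,\Xi-4\big].
\]
For $f\le0$ we have $\Xi\ge X$ and $Z\le5/2$. For $f>0$ we have $\Xi\ge0.85X$ and $Z\le2$. In both cases the expression is positive, a contradiction.

Suppose that $Z=Z_1\in[2,\frac52]$ at the first point of $[0,f_2]$ where $Z\ge2$. There $\sigma\ge0.3$. While $Z\ge2$, (\ref{line}) gives $g>2.6>Z_1$ and $a'\le10/27$. Hence $w-Z_1\rho$ stays positive up to $f_2$, and $\sigma\ge0.3-0.65\cdot10/27>0$.

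Finally, suppose that $\sigma$ first vanishes on $[f_2,f_1]$. There $w\le2a$, so (H) gives $w'\cos f\ge3\sin f-0.78$. Thus $f<\pi/2$ and $2w'\ge7.5D$. Since $\sigma'\le0$, we have $\rho a'\ge2\rho Z'\ge2w'$. But (\ref{line}) and $y(1+y^2)^{-3/2}\le0.385$ give
\[
\rho a'\le3\sqrt{1+D^2}\,(D+0.385)<7D\qquad\text{for }\tfrac13\le D\le1.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:peri}
For an admissible pair, $u(-\pi)<1/12$. If $w_0\ge2$ then $w'(0)\ge1.4$, and if $w_0=5/2$ then $w'(0)\ge1.54$.
\end{lemma}

\begin{proof}
On $[-\pi,0]$ we have $r\ge X$, so $g\ge3(1-X^{-2})$. Suppose $u(-\pi)=Z(-\pi)=1/12$. Then $g-1/12\ge0.36$, whence $X\ge13/12+0.36(1+\cos f)$ on $[-\pi,-\pi/2]$. Since $X$ increases,
\[
w_0=-w(-\pi)+\int_{-\pi}^0g\,|\sin f|\,df\ge-\tfrac1{12}+1.08+1.55>\tfrac52 ,
\]
which is impossible.

We have $w'>0$ on $[-\pi,0]$. So $\Delta_k=w'^2+w^2-6w^2/(k+w)$ is nondecreasing while $\rho\le k$. For $k\ge3/2$ it starts above $-0.021$. Now $w'^2=w^2(4-w)/(2+w)+\Delta_2$. The first term is at most $2.1$, and it is at least $2$ for $2\le w\le5/2$. This proves the bound $1.4$.

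Let $w_0=5/2$ and suppose $\Delta_2(0)\le0.3$. Then $w'\le1.55$ and $w(-\pi/3)\ge0.876$. At $f=-\pi/3$ we get
\[
\Delta_2=\Delta_{3/2}+\frac{3w^2}{(3/2+w)(2+w)}>0.31,
\]
a contradiction. Thus $w'(0)^2>25/12+0.3>1.54^2$.
\end{proof}

\begin{lemma}\label{l:apo}
If an admissible pair satisfies (H) on $[0,\pi/2]$, then
\[
w\ge2\ \text{ and }\ \rho\sigma\ge3.68\ \text{ on }[\pi/2,\pi],\qquad v(\pi)\ge5.52,\qquad\beta(\pi)\le\beta(\pi/2)+0.4 .
\]
If an admissible pair has $w_0=5/2$, then (H) holds on $[0,\pi/2]$ and $\beta(\pi)>0.2$.
\end{lemma}

\begin{proof}
Put $\hat W=w+1+\cos f$ and $\hat S=2\cos(f/2)$. On $[0,\pi/2]$, (\ref{line}) gives $n\le(1+D^2)^{3/2}X^{-2}\le2\hat S/\hat W^2$. Therefore
\begin{equation}\label{slope}
w'(\pi/2)=-w_0+\int_0^{\pi/2}g\sin f\,df\ge3-w_0-\frac{10.35}{\min\hat W^2}.
\end{equation}
By (\ref{elem}), $\alpha+2c$ increases on $[0,\pi/2]$. Writing $W=2c(1-\cos f)+(\alpha+2c)\cos f+\beta\sin f$ and using (H), we get
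\[
\hat W\ge4+(w_0-2)\cos f-0.78\sin f\ge4-\sqrt{(w_0-2)^2+0.78^2}.
\]
With this bound the right side of (\ref{slope}) is concave in $w_0$, and it exceeds $-0.02$ at $w_0=0$ and $w_0=2$. For $w_0\ge2$ we use instead that $n\le1/4$ while $\hat W\ge4$. With Lemma~\ref{l:peri} this gives
\[
\hat W\ge3.25+(w_0-1.25)\cos f+1.4\sin f\ge2+w_0 .
\]
In all cases $w'(\pi/2)\ge-0.02$. Moreover $w(\pi/2)\ge2.22+2a(\pi/2)$ by (H).

On $[\pi/2,\pi]$, while $w\ge2$ and $\tau>0$, (\ref{line}) gives $n\le2^{3/2}\sqrt\rho/(\rho+2)^2\le0.325$ and $0\le\rho a'\le2/3$. Hence
\[
w\ge2.025+0.195\sin f+0.02\cos f+2a(\pi/2)+2\int_{\pi/2}^f(1-\cos(f-\phi))\,a'\,d\phi>2 .
\]
Since $\rho(f)\le\rho(\phi)\le1$, it follows that
\[
\rho\sigma=2w-\rho a\ge4+\int_{\pi/2}^f(3-4\cos(f-\phi))\,\rho a'\,d\phi\ge4-\tfrac23\big(\sqrt7-3\arccos\tfrac34\big)>3.68 .
\]
So both conditions persist. By induction, $(k+2)\int_0^{\pi/2}\sin^k\ge3$. Expanding $\rho^{-3}$ in powers of $e$, we obtain
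\begin{equation}\label{weight}
(1-e)^2\int_{\pi/2}^\pi\rho^{-3}df\ge\tfrac32 ,
\end{equation}
and thus $v(\pi)\ge5.52$. On $[\pi/2,\pi]$ we also have $X\ge3$ and $r\ge X-\kappa v$, so
\[
\beta'\le3|\cos f|\,\frac{X-2\kappa v}{r^3}\le\frac{32|\cos f|}{9X^2}<0.4\,|\cos f| .
\]

Now let $w_0=5/2$. As long as (H) holds, the above estimates give $n\le0.2$ on $[0,\pi/2]$, and they improve to
\begin{equation}\label{lower}
\hat W\ge\begin{cases}3.4+1.1\cos f+1.54\sin f,&0\le f\le\pi/2,\\ 3.025+1.02\cos f+1.915\sin f,&\pi/2\le f\le\pi .\end{cases}
\end{equation}
Put $k=(e+\cos f)/\rho\in[-1,1]$. We claim that
\begin{equation}\label{loss}
-\beta'=\frac{3S}{W^2}\,\frac{k+e+2y\sin f}{(1+y^2)^{3/2}}\le(6+\sin^2f)\frac{\hat S}{\hat W^2}.
\end{equation}
The equality follows from (\ref{elem}) and (\ref{line}). As $y\sin f\le\frac32y^2+\frac16\sin^2f$, it gives $-\beta'\le(6+\sin^2f)S/W^2$. For $f\le\pi/2$ and fixed $w\ge2$, the quantity $S/W^2=\sqrt{1+\kappa^2}\,\rho/(\rho+w)^2$ increases with $e$, which proves (\ref{loss}) there. For $f\ge\pi/2$ we have $W\ge\hat W$, and $S\le\hat S$ if $k\ge0$. If $k<0$, then $S\le1$ and $S^2(1-k^2)\le\sin^2f$. Hence $S(k+e)\le\sin f$ and $-\beta'W^2\le5.31\sin f\le6\hat S$. This proves the claim.

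Use $\sin(f/2)$ as the variable of integration, so that $\hat S\,df=4\,d\sin(f/2)$. In this variable both functions in (\ref{lower}) are concave. At $f_i=i\pi/6$, $i=0,\dots,6$, they are at least
\[
\hat W_i=4.5,\ 5.12,\ 5.28,\ 4.94,\ 4.17,\ 3.09,\ 2 .
\]
On the six intervals $6+\sin^2f$ is at most $k_i=6.25,\,6.75,\,7,\,7,\,6.75,\,6.25$. Replacing the concave functions by their chords, we bound the integral of (\ref{loss}) by
\[
4\sum_{i=0}^5k_i\,\frac{\sin(f_{i+1}/2)-\sin(f_i/2)}{\hat W_i\hat W_{i+1}}<1.31 .
\]
Since $\beta(0)=w'(0)\ge1.54$, condition (H) cannot fail and $\beta(\pi)>0.2$.
\end{proof}

For $f\ge\pi$ let $\psi(f)$ denote $2W-\rho c$ computed with the elements frozen at $f=\pi$. Put
\[
Y(f)=(1-e)^2\int_\pi^f\rho^{-3},\qquad\eta=\frac3{(1-e)^2\rho^3\tau^2}.
\]

\begin{lemma}\label{l:tail}
Consider any solution of (\ref{hill}). Let $v_*,\psi_*,\eta_*$ be positive, and put $k_*=\psi_*-3\eta_*$. Suppose that
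\[
v(\pi)\ge v_*,\qquad\int_\pi^f(\psi-\psi_*)\rho^{-3}\ge0\ \text{ for all }f\ge\pi,\qquad\eta_*v_*k_*>3 .
\]
Then the solution escapes. For $f\ge\pi$ it satisfies $\rho\sigma\ge\psi-3\eta_*$, $|I'|\le C\eta$, $|\beta'|\le2\eta$, and
\[
\int_f^\infty\eta\le\frac3{k_*(v_*+k_*Y(f))}<\eta_* .
\]
\end{lemma}

\begin{proof}
While $\tau>0$ we have $r\ge\rho^2\tau$. Since $1+\kappa^2\le(1-e^2)^{-1}$, this gives
\[
0\le a'\le\eta,\qquad3|n|\le\sqrt{\tfrac{1-e}{1+e}}\;\eta\le(1-\tfrac e2)\eta,\qquad|\beta'|\le\frac{3(1+\rho)}{\rho r^2}\le2\eta .
\]
By variation of constants,
\[
\rho\sigma=\psi+\int_\pi^f\big[(4-4\cos(f-\phi)-\rho(f))a'-6n\sin(f-\phi)\big]d\phi\ge\psi-3\int_\pi^f\eta .
\]
While $\int_\pi^f\eta\le\eta_*$, we get $(1-e)^2\tau\ge v_*+k_*Y$ and $\eta\,df\le3\,dY/(v_*+k_*Y)^2$. So the bound persists, $I$ converges, and $\tau$ grows linearly.
\end{proof}

\begin{proposition}\label{p:path}
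There is an analytic path $\gamma$ of admissible pairs which starts at $e=0$ and along which $e\to1$. For $(\lambda,e)\in\gamma$ the solution $\x_{\lambda,e}$ escapes with $\beta^+=0$, and $w\ge2$ on $[\pi/2,\pi]$. At the initial point $c^+>2$, $z^+\ne0$ and $\partial_\lambda\beta^+\neq0$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the set of admissible pairs which satisfy (H) on $[0,\pi/2]$ and $\beta(\pi)\le0.2$. We check that Lemma~\ref{l:tail} applies on $\mathcal D$ with $v_*=5.52$, $\psi_*=3.64$ and $\eta_*=0.18$.

With values taken at $f=\pi$, we have $\psi=6+3a-A\cos f+2\beta\sin f$, where $A=\psi(\pi)-6-3a$. Since $\int_\pi^f\rho^{-3}\sin\le0$, we may replace $\beta$ by $0.2$. If $A\le0$, then $\psi\ge6-\sqrt{2.32^2+0.4^2}>3.64$. If $A>0$, we note that $A\le6+5a$, because $w(\pi)\le\int_0^\pi g\sin f\,df\le6+4a$. We also have
\[
\int_\pi^f(\tfrac14-\cos\phi)\rho^{-3}d\phi\ge(1+e/4)^{-3}\int_\pi^f(\tfrac14-\cos\phi)\,d\phi\ge0 .
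\]
So the weighted means of $\psi$ are at least $6-1.5-0.4$, and the lemma applies.

On $[\pi,3\pi/2]$ we have $\psi\ge3.28$, hence $W>0$ and $\beta'\ge0$. By (\ref{weight}), $Y(3\pi/2)\ge3/2$. Together with Lemma~\ref{l:apo} we obtain on $\mathcal D$
\begin{equation}\label{signs}
\beta(\pi)-0.195\le\beta^+\le\beta(\pi/2)+0.76 .
\end{equation}

Let $\mathcal Z=\mathcal D\cap\{\beta^+=0\}$. Over compact intervals of $e$ this set is compact. Indeed, our estimates keep the solutions away from collision, large $\lambda$ is not admissible by (\ref{cone}), and small $\lambda$ violates (H), because $\beta=-3\sin f$ at $L$.

On $\mathcal Z$ all the inequalities defining $\mathcal D$ are strict. By (\ref{signs}), $\beta(\pi)<0.2$ and $\beta(\pi/2)>-0.78$, and $\beta$ decreases on $[0,\pi/2]$. Then $w_0<5/2$ by Lemma~\ref{l:apo} and $u(-\pi)<1/12$ by Lemma~\ref{l:peri}. So $\mathcal Z$ is locally the full zero set of the analytic function $\beta^+$.

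For $e=0$ we have $c^+>2$, so $|z^+|^2=3(c^+)^2-9>0$. A change of $\lambda$ is a shift of $f$, which rotates $z^+$. Hence the zeros of $\beta^+$ are simple. To count them, assign the sign of $\beta^+$ to points of $\mathcal D$, the sign $-$ to admissible $\lambda$ violating (H), and the sign $+$ to all other $\lambda$. By (\ref{signs}) and Lemmas~\ref{l:peri} and~\ref{l:apo}, the sign is locally constant off $\mathcal Z$. It passes from $-$ to $+$, so $\mathcal Z$ has an odd number of points at $e=0$.

Each branch of a real analytic curve has a unique analytic continuation through singular points (this is the principle used in \cite{BT}). The paths which start and end at $e=0$ use up an even number of these points. So one path leaves every compact subset of $\mathcal Z$.
\end{proof}

\section{Melnikov Method for Small Eccentricities}\label{s:mel}

We start with $\eps=e=0$. Let $c^u>2$ be the value of $c^+$ at the initial point of $\gamma$. Near this point $(c,\beta,J)$ are coordinates on the space of elements. The tangent space of $W^u(\Lambda)$ is $\ker dJ$, so $(c^+,\beta^+)$ is a submersion on it, by Lemma~\ref{l:pass}. The function $J$ is constant on the fibres and has a nondegenerate minimum on $\Lambda$. Therefore
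\begin{equation}\label{fold}
I^+|_{W^u(\Lambda)}\text{ has a Whitney fold at the initial point of }\gamma .
\end{equation}
In particular there are branches over all $(c,J)$ with $|c-c^u|<C^{-1}\sqrt{J+9/2}$ and $J+9/2$ small. Shifting $f$ by $\vartheta$ replaces $(z,E)$ by $(z\ee^{-i\vartheta},E\ee^{i\vartheta})$. So the branches continue along the circles $|z|=\mathrm{const}$, and the function of Lemma~\ref{l:tori}(b) satisfies
\begin{equation}\label{chi}
F(\zeta(I))=J+e\Re\big(\chi(c,J)\,z\big)+O(e^2)
\end{equation}
for some smooth complex function $\chi$.

\begin{lemma}\label{l:far}
For $e=0$ and $x_0\ge4$ consider the symmetric solution of energy $-9/2$ with $x(0)=x_0$, $x'(0)=v(0)=0$ and $c(0)=c_0=2x_0-(3x_0^2+6/x_0-9)^{1/2}$. All these solutions scatter, and one of them, $\x_*$, has $c^\pm=c^u$.
\end{lemma}

\begin{proof}
The number $z_0=x_0-2c_0$ is positive, and $z_0^2\le3c_0^2-7.5$. Hence $2c_0>3.16$ and $3c_0-0.44z_0>4.58$. With $t=f-\phi$,
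\[
v=3c_0f+2z_0\sin f+\int_0^f\big[(3t-4\sin t)c'-6(1-\cos t)n\big]d\phi\ge f\Big(4.58-5.4\int_0^fr^{-2}\Big)
\]
while $v\ge0$. Here we used $\sin f\ge-0.22f$ and $6(1-\cos t)\le4.4t$.

Suppose that $v\ge3.7f$, and that $x\ge3$ for $f\le1.2$. Then $\int r^{-2}<0.15$, so $v\ge3.77f$. Also $x\ge4\cos f+2.82(1-\cos f)>3$ for $f\le1.2$. So both bounds persist and the solution scatters. Moreover
\[
0<c^+-c_0\le3\Big(\frac{1.2\cdot0.385}{9}+\frac1{1.2\cdot3.7^2}\Big)<0.34 .
\]
Thus $c^+<2$ for $x_0=4$, where $c_0<1.64$, while $c^+\to\infty$ as $x_0\to\infty$.
\end{proof}

Differentiation along (\ref{hill}), with the force multiplied by $\varkappa$, gives
\[
(J-3\varkappa\rho/r-ec\alpha)'=3e\varkappa(2cv\cos f-v^2\sin f)/r^3+O(e^2).
\]
We take $\partial_e$ at $e=0$ and integrate. For a scattering solution, Lemma~\ref{l:pass} yields
\begin{equation}\label{M}
J(I^+)-J(I^-)=e\Re(c^+z^+-c^-z^-+\mathcal M)+O(e^2),\qquad\mathcal M=3\varkappa\int_{-\infty}^\infty\ee^{if}\,\frac{2cv+iv^2}{r^3}\,df .
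\end{equation}
Applying this also to shifted solutions, we see that the improper integral converges locally uniformly and is analytic in $(\x,\varkappa)$.

By (\ref{chi}) and (\ref{M}), along the two kinds of excursion of Section~\ref{ss:crit} the function $F$ changes by $e\Re\mathcal M_i+O(e^2)$, where
\[
\mathcal M_1=(\bar\chi-\chi)z,\qquad\mathcal M_2=\mathcal M+\big(c^++\bar\chi(c^+,J)\big)z^+-\big(c^-+\chi(c^-,J)\big)z^- .
\]
Let $\partial$ be the Hamiltonian vector field of $c^-$. By (\ref{vol}) it spans $\ker dI^-$. An excursion of the second kind is allowed if $\partial c^+\neq0$.

\begin{proposition}\label{p:mel}
Every level $J>-9/2$ close enough to $-9/2$ carries an excursion with $\mathcal M_1\neq0$, or one with $\partial c^+\ne0$ and $\mathcal M_2\neq0$.
\end{proposition}

\begin{proof}
Suppose that this fails for levels $J_k\to-9/2$. The level $J_k$ contains a symmetric solution at distance $O(J_k+9/2)$ from $\x_*$. Its values $c^\pm$ lie in the domain of $\chi$, and $\chi$ is real on this level. Put
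\[
\mathcal A=\Im(\mathcal M\bar z^+),\qquad\mathcal B=\Im(z^-\bar z^+),\qquad\mathcal W=(\partial c^+)(\mathcal B\,\partial\mathcal A-\mathcal A\,\partial\mathcal B).
\]
Where $\mathcal M_2=0$ we have $\mathcal A=(c^-+\chi(c^-,J))\mathcal B$. So the analytic function $\mathcal W$ vanishes on open subsets of infinitely many levels, accumulating at $\x_*$. Hence it vanishes near $\x_*$, and then near the whole family of Lemma~\ref{l:far}.

Dividing the state by $x_0$ replaces $\varkappa=1$ by $\varkappa=x_0^{-3}$. As $x_0\to\infty$ we reach a Keplerian solution
\[
x=2c+z_0\cos f,\qquad v=\phi+3cf+2z_0\sin f,
\]
with $z_0=\sqrt3\,c$ and $\phi=0$. These solutions have no collisions for $0<z_0<2c$. So the coefficient of $\varkappa^3$ in $\mathcal W$ vanishes for all such $z_0$ and all $\phi$. Up to a nonzero factor it equals $K_\phi(BA_\phi-AB_\phi)$, where
\[
K=\int\frac v{r^3}df,\quad A=\int\frac{2cv\sin f+v^2\cos f}{r^3}df,\quad B=\int\frac{2v\sin f+x\cos f}{r^3}df .
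\]
We have $K=0$ at $\phi=0$, and $-K$ is the $\phi$-derivative of $\int(r^{-1}-r^{-1}|_{\phi=0})\,df$. At $\phi=-3\pi c$ this integral tends to infinity as $z_0\to2c$, since a collision forms at $f=\pi$. So for $z_0$ near $2c$ the function $K$ is not constant, and $A,B$ are linearly dependent functions of $\phi$.

We integrate them over $0\le\phi\le6\pi c$. Truncate the integrals at $f=\pm2\pi k$. For fixed $f$ modulo $2\pi$, the variable $v$ then runs through an interval with ends $\pm6\pi ck+O(1)$. Over this interval $v/r^3$, $x/r^3$ and $v^2/r^3$ have integrals $o(1)$, $2/x+o(1)$ and $C_k-2\ln x+o(1)$. Therefore
\[
\int B\,d\phi=2\int_0^{2\pi}\frac{\cos f}x\,df\neq0,\qquad\int A\,d\phi=-2\int_0^{2\pi}\cos f\,\ln x\,df=\sqrt{4c^2-z_0^2}\int B\,d\phi .
\]
It follows that $A^2=(4c^2-z_0^2)B^2$. For small $\phi$ there is no collision at $z_0=2c$, so this identity continues analytically to $z_0>2c$. There it forces $B=0$. Thus $B$ vanishes identically, although its integral does not.
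\end{proof}

\section{Transversality for Large Eccentricities}\label{s:large}

\subsection{The Parabolic Limit}

\begin{lemma}\label{l:par}
If $(\lambda,e)\in\gamma$ and $e$ is close to $1$, then $h(I^+)$ is not locally constant in $\lambda$.
\end{lemma}

\begin{proof}
\emph{Step 1.} In the time $s$ of Lemma~\ref{l:cone} we have $\dot Z>0$ and $\ddot Z=\frac32\nu\dot Z+g-Z\ge-3\dot Z+Z/10$ on $[-\pi,0]$. Once $u$ has reached $u_*$, we have $Z\ge a/2\ge u_*/(2C)$, and $Z$ would exceed $5/2$ within a bounded time $s$. The $s$-length of $[-\pi,0]$ tends to infinity as $e\to1$. So there is $f_*\in(-\pi,0)$ such that $u<u_*$ up to $f_*$ for all $e$ near $1$. Hence the states $\x_{\lambda',e}(f_*)$, $0\le\lambda'\le\lambda$, lie in a fixed compact set free of collisions.

\emph{Step 2.} Consider (\ref{hill}) with $e=1$ on $[f_*,\pi)$, continuing solutions through collisions by the Levi-Civita regularization. Let $\mathcal O$ be the set of initial states for which $I$ converges as $f\to\pi$ and $W(\pi)\ne0$. Put $H=W(\pi)$ on $\mathcal O$ and $H=0$ elsewhere. Since $|I'|\le C/W^2$, the set $\mathcal O$ is open and $H$ is continuous on it. We show that $H$ is continuous everywhere.

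Let $\delta=\pi-f$. If $I$ converges, then (\ref{hill}) gives
\begin{equation}\label{asym}
\tau=\big(\tfrac{16}5W(\pi)+o(1)\big)\delta^{-5},\qquad r=\big(\tfrac25|W(\pi)|+o(1)\big)\delta^{-2}.
\end{equation}
In fixed axes and physical time, the relative position $\xi$ satisfies $|\xi|=r/\rho$ and $\ddot\xi=\mathsf A\xi-3\xi/|\xi|^3$, where $\|\mathsf A\|=2\rho^3$. Put
\[
d=\max(1,|\xi|),\qquad V=\big(6+\max(0,|\dot\xi|^2-6/|\xi|)\big)^{1/2}.
\]
Then $\dot d\le V$ and $\dot V\le2\rho^3d$. The equation $\ddot y=2\rho^3y$ has a positive decreasing solution with $y\sim\delta$ and $\dot y\sim-\delta^4/4$. The function $\Theta=Vy-d\dot y$ satisfies $\dot\Theta\le(V-\dot d)\dot y\le0$. Its limit $\Theta_\infty\ge0$ is therefore upper semicontinuous in the initial state. By (\ref{asym}), $|H|\le C\Theta_\infty$.

Suppose $\Theta_\infty>0$. We have $\frac{\mathrm d}{\mathrm dt}(d/y)=\Theta/y^2-(V-\dot d)/y$. The integral of the first term is at least a positive multiple of $\delta^{-5}$. That of the second is $o(\delta^{-5})$, because $\int(V-\dot d)|\dot y|\,dt$ converges. Hence $r\ge C^{-1}\delta^{-2}$. Then $I'$ is bounded, and (\ref{asym}) shows that the state lies in $\mathcal O$. So $\Theta_\infty=0$ off $\mathcal O$, and $H$ is continuous.

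\emph{Step 3.} On compact subsets of $\{H\ge1\}$, the bound $|I'|\le C/W^2$ shows that $I(\pi)$ converges uniformly as $e\to1$. Near $f=\pi$ we have $2W-\rho c\ge1$, and the weight $\rho^{-3}$ concentrates there. Hence $v(\pi)\to\infty$, and Lemma~\ref{l:tail} applies with $\psi_*=1/2$ and $\eta_*\to0$. Since $h=eW+(1-e)^2c$ at $f=\pi$, these solutions escape and $h(I^+)\to H$ uniformly.

By Proposition~\ref{p:path}, $H>3/2$ at $\x_{\lambda,e}(f_*)$ for $e$ near $1$. At $\lambda'=0$ the value of $H$ is close to $0$. Decrease $\lambda'$ from $\lambda$ until $H=1$. On this interval $h(I^+)$ is analytic and not constant.
\end{proof}

\subsection{Crossings at All Small Radii}

\begin{lemma}\label{l:gen}
There is $j\ge0$ such that, outside a discrete subset of $\gamma$, we have $\partial_\lambda\beta^+\neq0$ and $\partial_\lambda b(I^+)$ vanishes to order exactly $j$ in $\lambda$. If moreover $e\in\E$, then $I^+|_{W^u(\Lambda)}$ is a local diffeomorphism when $j=0$, and it has a Whitney fold when $j\ge1$.
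\end{lemma}

\begin{proof}
The analytic function $\partial_\lambda\beta^+$ is nonzero at the start of $\gamma$. By Lemma~\ref{l:par} there is a least $j$ for which $\partial_\lambda^{j+1}b(I^+)$ does not vanish identically on $\gamma$. This gives the first assertion.

For $e\in\E$ we use $t=\beta^+$ and the base point $\zeta$ as coordinates on $W^u(\Lambda)$. By (\ref{vol}),
\begin{equation}\label{det}
\det DI^+=\mathrm{const}\cdot\partial_tb,\qquad\mathrm{const}\ne0 .
\end{equation}
This settles the case $j=0$. If $j\ge1$, the fold condition reads $d(\det DI^+)\wedge db\wedge d\beta\neq0$. It holds at the start of $\gamma$ by (\ref{fold}), and it involves only the $2$-jet of $W^u(\Lambda)$ along the unstable curve. It remains to see that this jet extends meromorphically to all $e\in[0,1)$.

The tangent space is the symplectic complement of the curve, which is analytic. Near $L$, invariance gives a linear equation $\mathsf K(m_u\lambda)=\mathsf B(\lambda)\mathsf K(\lambda)+\mathsf C(\lambda)$ for the quadratic part $\mathsf K$. Its coefficients are analytic in $(\lambda,e)$. The eigenvalues of $\mathsf B(0)$ are $m_u^{-1}$ and $m_u^{-1}m_c^{\pm2}$, of modulus less than $m_u$. So the power series solution converges and is meromorphic in $e$. For $e\in\E$ these eigenvalues lie inside the unit circle, and there is no other continuous solution.
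\end{proof}

\begin{proposition}\label{p:cross}
There is $K$, depending only on $j$, with the following property. Let $e\in\E$ be as in Lemma~\ref{l:gen}. For every small $\varrho>0$ there are a point $I_\varrho$ and branches $\zeta_1,\zeta_2$ on the balls of radius $\varrho^K$ around $I_\varrho,\bar I_\varrho$ such that
\[
|\zeta_2(\bar I_\varrho)|=\varrho,\qquad\varrho^K\le|\zeta_i|\le C\varrho .
\]
Moreover, for $\Psi(I)=(|\zeta_1(I)|,|\zeta_2(\bar I)|,b(I))$, the norms $\|\zeta_i\|_{C^2}$, $\|\Psi\|_{C^2}$ and $\|D\Psi(I_\varrho)^{-1}\|$ are at most $\varrho^{-K}$.
\end{proposition}

\begin{proof}
We define a local involution $\iota$ of $W^u(\Lambda)$. If $j=0$, it is the lift of $I\mapsto\bar I$. If $j\ge1$, it exchanges the two sheets of the fold. In both cases it preserves $b$. Put $\Phi=|\zeta|^2$ and
\[
d\Phi\wedge d(\Phi\circ\iota)\wedge db=\Gamma\,dt\wedge\omega .
\]
We first show that $\Gamma$ is not flat at the origin. At the point $\iota(t,0)$ we have $|\zeta|\gtrsim|t|^{j+1}$ and $|\partial_tb|\gtrsim|t|^j$. For $j=0$ this holds because $\zeta$ is a coordinate on the levels of $b$. For $j\ge1$ it holds because, by (\ref{det}), $(t,0)$ and its image lie at distance $\asymp|t|^j$ from the fold surface, on opposite sides.

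So the vector $\mathsf Y$ dual to $d(\Phi\circ\iota)\wedge db$ has length $\gtrsim|t|^{2j+1}$ at $(t,0)$. As $db(\mathsf Y)=0$, we get $|d\zeta(\mathsf Y)|\gtrsim|t|^{3j+1}$. Since $\Gamma=d\Phi(\mathsf Y)$, this means $|\nabla_\zeta\Gamma(t,0)|\gtrsim|t|^{3j+1}$.

Give $t$ weight three and $\zeta$ weight one. The lowest part of the Taylor expansion of $\Gamma$ has weight $k\le9j+4$. Choose $(t_0,\zeta_0)$ with $|\zeta_0|=1$ at which this part is nonzero. If $j\ge1$, require also that $(0,\zeta_0)$ is not tangent to the fold surface. At $p_\varrho=(t_0\varrho^3,\zeta_0\varrho)$ we then have $|\Gamma|\asymp\varrho^k$. For $j=0$ this proves the proposition, with $\bar I_\varrho=I^+(p_\varrho)$.

Let $j\ge1$ and $I_\varrho=I^+(p_\varrho)$. This point lies at distance $\asymp\varrho^2$ from the critical values, while $|\bar I_\varrho-I_\varrho|=O(\varrho^3)$. So both sheets give branches near $I_\varrho$ and $\bar I_\varrho$. They have size $\asymp\varrho$, first derivatives $O(\varrho^{-1})$ and second derivatives $O(\varrho^{-3})$.

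Let $\Phi_1,\Phi_2$ be the values of $\Phi$ on the two sheets, the first containing $p_\varrho$, and let $\tilde\Phi(I)=\Phi_1(\bar I)$. On the plane $b=\mathrm{const}$ we have at $I_\varrho$
\[
|d\Phi_1\wedge d\Phi_2|\gtrsim\varrho^k,\qquad|d\Phi_i|\lesssim1,\qquad|d\tilde\Phi|\gtrsim\varrho^2 .
\]
Hence $|d\Phi_i\wedge d\tilde\Phi|\gtrsim\varrho^{k+2}$ for at least one $i$. Take this sheet for $\zeta_1$ and the first sheet for $\zeta_2$. Finally, $|\zeta_2(\bar I_\varrho)|=\varrho+O(\varrho^2)$ is continuous in $\varrho$, so it takes all small values.
\end{proof}

\section{Transition Chains and Main Result}\label{s:main}

We recall the shadowing property of transition chains \cite{DLS,FM}. Let $l_1,l_2,\dots$ be any sequence of tori in which consecutive members are connected, and choose a neighbourhood of each. Then some orbit visits these neighbourhoods in the given order.

\begin{theorem}\label{th:main}
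There is a set $\mathcal N\subset(0,1)$, without accumulation points in $[0,1)$, such that for every $e_0\in\E\setminus\mathcal N$, including $e_0=0$, there is $R>0$ with the following property. For every $R_1\in(0,R)$ there is $\delta>0$ such that, if
\[
0<\mu<\delta,\qquad e>0,\qquad|e-e_0|<\delta,
\]
then to each $\varrho\in[R_1,R]$ there corresponds a torus $l_\varrho$, of radius within $\varrho^2$ of $\varrho$, and any two of these tori are joined by a transition chain. For every sequence of these tori, some orbit visits arbitrarily prescribed neighbourhoods of them in order. If $e_0=0$, then each $l_\varrho$ also has a transversal homoclinic orbit.
\end{theorem}

\begin{proof}
By compactness of $[R_1,R]$ it suffices to prove a local statement: every small $\varrho$ has a neighbourhood whose tori are joined by chains, for all $(\eps,e)$ close to $(0,e_0)$ with $\eps,e\neq0$.

Let $e_0=0$. We take for $l_\varrho$ the torus of Lemma~\ref{l:tori}(b) at the energy $J(\varrho)$ of the Lyapunov orbit of Hill's problem with radius $\varrho$. Take the excursion given by Proposition~\ref{p:mel} and its surface $\Sigma$. As coordinates on $\Sigma$ we use $F(\zeta_1)$ and the rotation angle $\vartheta$ of $z$.

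At $e=0$ the difference $F(\zeta_2)-F(\zeta_1)$ vanishes on $\Sigma$ for every $\eps$, by conservation of the Jacobi integral. The $C^2$ convergence in Section~\ref{ss:crit} therefore gives
\[
F(\zeta_2)-F(\zeta_1)=e\big[\Re(\mathcal M_i\ee^{i\vartheta})+o(1)\big]
\]
in $C^1$, as $(\eps,e)\to(0,0)$. The leading term has simple zeros in $\vartheta$, and the tori are $O(e^2)$-close to levels of $F$. So (\ref{crit}) has a nondegenerate solution for any two tori, equal or not, whose levels are near $J(\varrho)$ and differ by at most $e/C$. Steps of this size give the chains.

Now let $e_0>0$. Along $\gamma$ the eccentricity is a proper function onto $[0,1)$. Let $\mathcal N$ consist of the positive eccentricities excluded in Lemma~\ref{l:gen}, and in Lemma~\ref{l:tori}(a) with $N=9K$. Let $l_\varrho$ be the tori of the latter lemma.

By Proposition~\ref{p:cross}, $\Psi$ maps the ball of radius $\varrho^{3K}$ around $I_\varrho$ diffeomorphically, and the image contains the ball of radius $\varrho^{5K}$ around $\Psi(I_\varrho)$. Replacing circles by tori changes the equations by $O(\varrho^{N-2K})$ in $C^1$. For fixed $\varrho$, passing to nearby $(\eps,e)$ changes them arbitrarily little. So (\ref{crit}) has a nondegenerate solution for $l=l_{|\zeta_1(I_\varrho)|}$ and every $l'=l_{\varrho'}$ with $|\varrho'-\varrho|\le\varrho^{6K}$. All these $l'$ are connected with the same torus $l$.

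The statement on orbits follows from the shadowing property.
\end{proof}

Theorem~\ref{th:1} is the case $e_0=0$. Theorem~\ref{th:2} follows from the case $e_0>0$ and from Lemma~\ref{l:E} below.

\section{Concluding Remarks}

The constants $R$ and $\delta$ and the set $\mathcal N$ are not explicit. In particular the masses $\mu_k$ of \cite{CZ} are covered only for large $k$. We have not proved that the Melnikov integral of \cite{CZ} has a simple zero; Proposition~\ref{p:mel} makes this unnecessary. We give no estimate of the diffusion time.

The inner radius $R_1$ can be taken arbitrarily small, but $\delta$ depends on it. We have not decided whether, for fixed $\mu$ and $e$, a transition chain can accumulate on $L$ itself. Large masses combined with large eccentricities also remain outside the method.

\section*{Appendix. The Centre-Saddle Eccentricities}

The linearization of (\ref{hill}) at $L$ is the essential part of the linearized elliptic Euler solution, with mass parameter $3$ in the notation of Zhou and Long. By \cite[Theorem~1.5]{ZL}, $m_c$ is either of modulus one or negative. For the limit $e\to1$ see also \cite{HO}.

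\begin{lemma}\label{l:E}
The open set $\E$ contains all but finitely many $e\le3/5$, and it accumulates at $1$.
\end{lemma}

\begin{proof}
The second variation at $L$ is
\[
\int\big(u'^2+v'^2-4uv'+(9u^2-3v^2)/\rho\big)\,df .
\]
Let $2\Omega(e)$ be its mean Morse index per period. Then $\Omega$ is continuous, $\Omega(0)=\Omega_0$, and $m_c/|m_c|=\exp(\pm2\pi i\Omega)$ \cite{Lo}.

For a scalar form $\int(Av'^2-Bv^2)$ with $A,B>0$ and $AB$ monotone in $\rho$, the Pr\"ufer angle shows that half the mean index differs from the mean of $\sqrt{B/A}$ by at most $\frac1{4\pi}\ln(\max AB/\min AB)$. Let $e\le3/5$. Restricting to $u=0$, we get $\Omega\ge\sqrt3-\frac{\ln4}{4\pi}>\frac32$.

Next, replace $-4uv'$ by $-\frac83uv'+\frac43u'v$ and complete the squares. The second variation is then bounded below by the scalar form with $A=1-16\rho/81$ and $B=3/\rho+4/9$. The means of $1/A$ and $B$ are at most $1.27$ and $4.2$, and $\max AB/\min AB<4.7$. Hence $\Omega<2.31+0.13<\frac52$.

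So $m_c$ is never negative for $e\le3/5$, and $|m_c|=1$ there. By analyticity, $m_c=1$ for only finitely many of these $e$.

For $e=1$ we have $3/\rho\sim6/(f-\pi)^2$. Since $6>1/4$, the form with $u=0$ has infinite index on $(0,\pi)$. Hence $\Omega(e)\to\infty$ as $e\to1$. Every $e$ with $2\Omega(e)\notin\mathbb Z$ belongs to $\E$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{A} V.~I. Arnold, Instability of dynamical systems with several degrees of freedom, \emph{Dokl. Akad. Nauk SSSR} 156 (1964), 9--12.
\bibitem{BT} B.~Buffoni, J.~Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.
\bibitem{CG} M.~J. Capi\'nski, M.~Gidea, Arnold diffusion, quantitative estimates and stochastic behavior in the three-body problem, \emph{Comm. Pure Appl. Math.} 76 (2023); arXiv:1812.03665.
\bibitem{CGL} M.~J. Capi\'nski, M.~Gidea, R.~de la Llave, Arnold diffusion in the planar elliptic restricted three-body problem: mechanism and numerical verification, \emph{Nonlinearity} 30 (2017); arXiv:1510.00591.
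\bibitem{CW} M.~J. Capi\'nski, N.~Wodka, Computer assisted proof of drift orbits along normally hyperbolic manifolds II, arXiv:2105.07204.
\bibitem{CZ} M.~J. Capi\'nski, P.~Zgliczy\'nski, Transition tori in the planar restricted elliptic three body problem, \emph{Nonlinearity} 24 (2011); arXiv:0906.4896.
\bibitem{DKRS} A.~Delshams, V.~Kaloshin, A.~de la Rosa, T.~M. Seara, Global instability in the restricted planar elliptic three body problem, \emph{Comm. Math. Phys.} 366 (2019); arXiv:1501.01214.
\bibitem{DLS} A.~Delshams, R.~de la Llave, T.~M. Seara, A geometric approach to the existence of orbits with unbounded energy in generic periodic perturbations by a potential of generic geodesic flows of $\mathbb T^2$, \emph{Comm. Math. Phys.} 209 (2000).
\bibitem{DLS2} A.~Delshams, R.~de la Llave, T.~M. Seara, Geometric properties of the scattering map of a normally hyperbolic invariant manifold, \emph{Adv. Math.} 217 (2008).
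\bibitem{FGKR} J.~F\'ejoz, M.~Guardia, V.~Kaloshin, P.~Rold\'an, Kirkwood gaps and diffusion along mean motion resonances in the restricted planar three-body problem, \emph{J. Eur. Math. Soc.} 18 (2016).
\bibitem{FM} E.~Fontich, P.~Mart\'in, Differentiable invariant manifolds for partially hyperbolic tori and a lambda lemma, \emph{Nonlinearity} 13 (2000).
\bibitem{GLS} M.~Gidea, R.~de la Llave, T.~M. Seara, A general mechanism of diffusion in Hamiltonian systems: qualitative results, \emph{Comm. Pure Appl. Math.} 73 (2020).
\bibitem{GKMR} M.~Guardia, V.~Kaloshin, P.~Mart\'in, P.~Rold\'an, Stochastic behavior along mean motion resonances in the restricted planar 3-body problem, arXiv:2603.19894.
\bibitem{GPS} M.~Guardia, J.~Paradela, T.~M. Seara, A degenerate Arnold diffusion mechanism in the restricted 3 body problem, arXiv:2302.06973.
\bibitem{HP} M.~H\'enon, J.-M. Petit, Series expansions for encounter-type solutions of Hill's problem, \emph{Celestial Mech.} 38 (1986).
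\bibitem{HPS} M.~Hirsch, C.~Pugh, M.~Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.
\bibitem{HO} X.~Hu, Y.~Ou, Collision index and stability of elliptic relative equilibria in planar $n$-body problem, arXiv:1509.02605.
\bibitem{H} \emph{Hyperbolic horseshoes in the planar elliptic restricted three-body problem for all positive primary masses and eccentricities $0<e<1$}, arXiv:2612.23487.
\bibitem{LS} L.~Liu, P.~A.~S. Salom\~ao, The dynamics through the first two Lagrange necks in the small-mass restricted three-body problem, arXiv:2611.09034.
\bibitem{LMS} J.~Llibre, R.~Mart\'inez, C.~Sim\'o, Transversality of the invariant manifolds associated to the Lyapunov family of periodic orbits near $L_2$ in the restricted three-body problem, \emph{J. Differential Equations} 58 (1985).
\bibitem{Lo} Y.~Long, \emph{Index Theory for Symplectic Paths with Applications}, Birkh\"auser, 2002.
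\bibitem{Mo} J.~Moser, On invariant curves of area-preserving mappings of an annulus, \emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1962), 1--20.
\bibitem{ZL} Q.~Zhou, Y.~Long, Maslov-type indices and linear stability of elliptic Euler solutions of the three-body problem, \emph{Arch. Ration. Mech. Anal.} 226 (2017); arXiv:1510.06822.
\end{thebibliography}

\end{document}
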